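\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introMain}{Theorem \ref{main}}
\newtheorem*{introKey}{Proposition \ref{key}}
\newtheorem*{introNeg}{Theorem \ref{negative}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\OG}{\mathcal{O}_\G}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Out}{Out}

\title[Length functions and the full Outer Space of a RAAG]{Compactifying the Length Functions of the Full Outer Space of a Right-angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

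\begin{document}

\begin{abstract}
Vijayan showed that, for a connected triangle-free graph $\G$, the projectivized length functions of minimal actions of $\AG$ on 2-dimensional CAT(0) rectangle complexes have compact closure. Beyrer and Fioravanti extended this to rectangle complexes of any bounded dimension, which covers the untwisted Outer Space.

We prove that the image of the full Outer Space of Bregman, Charney and Vogtmann has compact closure, for every $\G$. More generally, one may allow all locally CAT(0) metrics on $\G$-complexes, with all markings. These length functions are controlled by their values on words whose length is linear in the number of vertices, and no sublinear bound suffices. In contrast, the length functions of all geometric CAT(0) actions have compact closure only if $\AG$ is abelian.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $\AG$, with one generator for each vertex and one commutation relation for each edge. Graphs without edges give the free groups, complete graphs give the free abelian groups, and joins give direct products. The groups $\Out(\AG)$ therefore range from $\Out(F_k)$ to $GL_k(\Z)$. Both extremes are studied through spaces of actions: Culler and Vogtmann's Outer Space \cite{CV} of actions of $F_k$ on trees, and the symmetric space of actions of $\Z^k$ on $\R^k$.

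An isometric action of $\AG$ on a metric space $X$ has a length function $l(g)=\inf_x d(x,gx)$. If $l\neq0$, its class up to scaling is a point of $\bbP^\infty$, the projective space of real functions on the conjugacy classes of $\AG$. Culler and Morgan \cite{CM} proved that the length functions of actions on trees have compact closure in $\bbP^\infty$. This is the source of the usual boundary of Outer Space.

The first analogues for other RAAGs concerned connected, triangle-free graphs. Call a proper semisimple action on a 2-dimensional CAT(0) rectangle complex minimal if the minsets of $\Z^2$-subgroups cover the complex. Charney and Margolis \cite{ChM} proved that such an action is determined by its length function, and Vijayan \cite{V} proved that these length functions have compact closure. Beyrer and Fioravanti \cite{BeF} then obtained compactness for any finitely generated group acting with unbounded orbits on CAT(0) rectangle complexes of bounded dimension. (They use combinatorial lengths, which in dimension $n$ are within a factor $\sqrt n$ of the CAT(0) lengths.) They applied this to the untwisted Outer Space of Charney, Stambaugh and Vogtmann \cite{CSV}, whose points are rectangle metrics on certain cube complexes called $\G$-complexes.

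In general, only a subgroup of $\Out(\AG)$ acts on that space. Bregman, Charney and Vogtmann \cite{BCV} constructed a contractible Outer Space $\OG$ for the whole group by skewing the cells of $\G$-complexes into parallelotopes. These can be arbitrarily close to degenerate, so edge path length is no longer uniformly comparable to CAT(0) length, and the results above do not cover $\OG$.

Our main theorem covers $\OG$ for every graph. It applies to what we call \emph{separated} actions (Definition~\ref{def}). Roughly, an action is separated if the minset of each generator contains a set that cuts the space across the axis of that generator. No cell structure, cocompactness or bound on the dimension is assumed.

\begin{introMain}
Let $\G$ be any finite simplicial graph. The projectivized length functions of the separated actions of $\AG$ on complete CAT(0) spaces lie in a compact subspace of $\bbP^\infty$. These include the length functions of all locally CAT(0) metrics on $\G$-complexes, with all markings. In particular, the image of $\OG$ has compact closure.
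\end{introMain}

The theorem also covers metrics outside $\OG$, such as those of Croke and Kleiner \cite{CK}, uniformly as their angles degenerate. We do not claim that every action on a rectangle complex is separated. Those actions are handled by \cite{BeF}, and the union of the two compact sets contains both Vijayan's length functions and those of $\OG$.

As in \cite{CM} and \cite{V}, compactness comes from an inequality. Write $|g|$ for the word length of $g$, and $\|g\|$ for the least word length of a conjugate of $g$.

\begin{introKey}
Let $\G$ have $k$ vertices. Given a separated action of $\AG$ on $X$, put $M=\max\{l(w):|w|\le 22k\}$. Then some point of $X$ is moved at most $3M$ by every generator. Hence $l(g)\le 3M\|g\|$ for all $g\in\AG$.
\end{introKey}

In Vijayan's setting words of length four are enough. In ours, $22k$ cannot be replaced by anything less than $k/2$, whatever constant replaces $3$ (Proposition~\ref{linear}).

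It is natural to hope for compactness over all geometric (that is, proper and cocompact) CAT(0) actions, at least in bounded dimension. We determine when this holds.

\begin{introNeg}
The projectivized length functions of the geometric actions of $\AG$ on CAT(0) spaces have compact closure if and only if $\G$ is complete. If $\G$ is not complete and its largest clique has $n$ vertices, then compactness already fails for spaces of dimension at most $n+2$. It fails for 2-dimensional piecewise Euclidean complexes if $\AG$ is a non-abelian free group, or if $\G$ is the path with five vertices.
\end{introNeg}

The last graph is connected and triangle-free, so Vijayan's theorem does not extend to arbitrary geometric actions in dimension two. The closest earlier examples we know are those of Breuillard and Fujiwara \cite{BrF}, who found Zariski dense subgroups of $SO(4,1)$ in which all short words are elliptic. The resulting actions of $F_2$ are not proper.

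Like Vijayan, we prove the key inequality by finding a point near the minsets of the generators. Our method uses no edge paths. We write down one word, following a walk in the complement of $\G$, and choose its exponents so that its axis is forced to pass near a translate of each minset in turn. A homological argument then shows that every locally CAT(0) metric on a $\G$-complex gives a separated action. Theorem~\ref{negative} rests on a construction that shortens finitely many closed geodesics independently of one another.

\section{Preliminaries}

We refer to \cite{BH} for CAT(0) geometry. All actions are isometric. The \emph{minset} of $g$ is $\Min(g)=\{x:d(x,gx)=l(g)\}$, and an action is \emph{semisimple} if all minsets are non-empty. Geometric actions are semisimple. In a CAT(0) space the function $x\mapsto d(x,gx)$ is convex, so $\Min(g)$ is closed and convex. It is invariant under the centralizer $C(g)$. For $x\in\Min(g)$ we have $d(x,g^nx)=l(g^n)=|n|\,l(g)$. In a complete CAT(0) space, nearest-point projection to a closed convex set is 1-Lipschitz and commutes with the isometries that preserve the set. Gluing complete CAT(0) spaces along closed convex subsets in the pattern of a tree gives a CAT(0) space \cite[II.11]{BH}.

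A finite piecewise Euclidean complex of dimension at most two is locally CAT(0) if and only if every embedded cycle in every link has length at least $2\pi$. A piecewise linear path is a local geodesic if and only if, at each point, its incoming and outgoing directions are at distance at least $\pi$ in the link. We call such a turn \emph{sharp} if the distance is greater than $\pi$, possibly infinite.

The space of functions on conjugacy classes has the topology of pointwise convergence, and $\bbP^\infty$ has the quotient topology. It is Hausdorff, so a subset lies in a compact subspace exactly when it has compact closure.

Let $V\ne\emptyset$ be the vertex set of $\G$. For $U\subset V$, let $A_U$ be the subgroup generated by $U$. Write $\lk(v)$ for the set of neighbors of $v$, and $\st(v)=\lk(v)\cup\{v\}$. Then $C(v)=A_{\st(v)}$ \cite{S}. A word $u_1^{n_1}\cdots u_r^{n_r}$ with non-zero exponents, in which consecutive generators do not commute, is reduced. It therefore lies in $A_U$ only if every $u_i$ lies in $U$.

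Killing the generators outside $U$ defines a retraction $\rho:\AG\to A_U$. If both $h$ and $ghg^{-1}$ lie in $A_U$, then $ghg^{-1}=\rho(g)h\rho(g)^{-1}$. This has two consequences, the first by taking $U=\st(v)$.
\begin{itemize}
\item[(R1)] If $v\in V$ and $gvg^{-1}\in C(v)$, then $g\in C(v)$.
\item[(R2)] A conjugate of $A_U$ that contains $A_U$ is equal to $A_U$.
\end{itemize}

Write $v\le w$ if $\lk(v)\subset\st(w)$. This relation is transitive. By Laurence and Servatius \cite{L,S}, the automorphism group of $\AG$ is generated by graph automorphisms, inversions $v\mapsto v^{-1}$, transvections $v\mapsto vw$ with $v\le w$ and $v\ne w$, and partial conjugations. A partial conjugation conjugates one component of $\G\setminus\st(x)$ by the vertex $x$.

The Salvetti complex $S_\G$ is the subcomplex of the torus $(S^1)^V$ whose cubes correspond to the cliques of $\G$. A \emph{$\G$-complex} is a blowup of $S_\G$ along a compatible, possibly empty, family $\Pi$ of $\G$-Whitehead partitions. We need only the following properties of a $\G$-complex $Z$; see \cite[\S3]{CSV} and \cite[\S\S2--3]{BCV}, and also \cite[\S2.2]{A}.
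\begin{itemize}
\item[(G1)] $Z$ is a compact special cube complex, with hyperplanes labeled bijectively by $V\sqcup\Pi$. Collapsing the hyperplanes labeled by $\Pi$ gives a homotopy equivalence $Z\to S_\G$.
\item[(G2)] For each hyperplane $H$ there is a closed edge path $\chi$ that crosses $H$ exactly once, such that every hyperplane transverse to $H$ is transverse to all the hyperplanes crossed by $\chi$.
\end{itemize}
In the language of \cite{BCV}, $\chi$ is a characteristic cycle for a vertex $m$ that is maximal for the label of $H$. It has one edge labeled $m$ and one edge for each partition that splits $m$. The links of these labels contain $\lk(m)$, and two hyperplanes are transverse exactly when their labels are adjacent. This gives (G2).

The tori in the next lemma are the products of characteristic cycles used in \cite{BCV}.

\begin{lemma}\label{cycles}
Every cube of a hyperplane $H$ of a $\G$-complex occurs in a cellular cycle of $H$ with $\Z/2$ coefficients.
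\end{lemma}

\begin{proof}
The given cube is a midcube of a cube $Q$ of $Z$. Let $e_1,\dots,e_r$ be the edges at a corner of $Q$, dual to $H=H_1,\dots,H_r$. In a special complex, if an edge starts on a closed edge path and its hyperplane is transverse to all those crossed by the path, then the edge and the path span a cylinder of squares. So we can slide the path given by (G2) along $H_i$ to obtain such a path $\chi_i$ through $e_i$.

Let $i\ne j$. A hyperplane crossed by $\chi_i$ is transverse to $H_j$, and hence to every hyperplane crossed by $\chi_j$. The paths therefore span a cubical map from the torus $\chi_1\times\dots\times\chi_r$ to $Z$. No hyperplane is transverse to itself, so $\chi_i$ does not cross $H_j$. Thus exactly one cube of the torus maps to $Q$. The slice of the torus at the midpoint of $e_1$ gives the required cycle.
\end{proof}

A \emph{marked metric $\G$-complex} is a $\G$-complex $Z$, together with any locally CAT(0) length metric that induces its topology and any isomorphism $\AG\to\pi_1(Z)$. It gives a geometric action of $\AG$ on the CAT(0) space $\tilde Z$. Every point of $\OG$ is represented in this way \cite{BCV}.

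Recall that a hyperbolic isometry of a tree has an axis, which lies in every non-empty invariant connected subset. We can now define our class of actions.

\begin{definition}\label{def}
Let $\AG$ act semisimply on a complete CAT(0) space $X$. A \emph{barrier} for $s\in\AG$ consists of an action of $\AG$ on a simplicial tree $T$, a continuous equivariant map $p:X\to T$, and the midpoint $o$ of an edge of $T$, such that
\begin{enumerate}
\item $s$ is hyperbolic on $T$ and its axis contains $o$;
\item $p^{-1}(o)\subset\Min(s)$;
\item the stabilizer of $o$ is contained in $C(s)$.
\end{enumerate}
The action is \emph{separated} if every $v\in V$ has a barrier.
\end{definition}

The tree may depend on $v$, and no Lipschitz condition is imposed on $p$. For example, a free action of $F_k$ on a simplicial metric tree is separated, with $p$ the identity. The symbols $l$ and $\Min$ will always refer to $X$, not to $T$.

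\section{Results}

For the first three lemmas, fix a vertex $v$ and a barrier $(T,p,o)$ for $v$. Identify the axis $L$ of $v$ in $T$ with $\R$, so that $o=0$ and $v$ acts by adding $1$. Let $\pr:T\to L$ be the projection, and put
\[
t=\pr\circ\, p:X\to\R,\qquad J(b)=\pr(bL)\quad (b\in\AG).
\]
The integers in $L$ are the edge midpoints $v^jo$. Hence their stabilizers lie in $C(v)$, and $t^{-1}(\Z)\subset\Min(v)$. Note also that $J(v^nbv^m)=J(b)+n$.

The second part of the following lemma is the version for trees of Behrstock's inequality \cite{Beh}.

\begin{lemma}\label{proj}
Let $b\notin C(v)$.
\begin{enumerate}
\item $J(b)$ is a closed interval, possibly a point, of length less than $2$.
\item For every $x\in X$, either $t(x)\in J(b^{-1})$ or $t(bx)\in J(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $J(b)$ is either a point or $L\cap bL$. Suppose that it contains $[\tau,\tau+2]$. For one choice of sign, $bv^{\pm1}b^{-1}$ agrees with $v$ on $[\tau,\tau+1]$. This interval contains an integer, so $v^{-1}bv^{\pm1}b^{-1}\in C(v)$. Then $b\in C(v)$ by (R1), a contradiction.

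(2) Suppose that $t(x)\notin J(b^{-1})$. The segment from $p(x)$ to $t(x)\in L$ projects to $t(x)$, so it misses $b^{-1}L$. Its endpoints therefore have the same projection to $b^{-1}L$. Thus the projection of $p(x)$ to $b^{-1}L$ lies in the projection of $L$ to $b^{-1}L$. Applying $b$ gives $t(bx)\in J(b)$.
\end{proof}

\begin{lemma}\label{start}
If $h\notin C(v)$, then $\Min(v^nh)$ meets $\Min(v)$ for some $n\in\{3,-3\}$.
\end{lemma}

\begin{proof}
Take $n=3$ if $\min J(h)\ge\min J(h^{-1})$, and $n=-3$ otherwise. Put $g=v^nh$. By Lemma~\ref{proj}(1), the intervals $J(g)=J(h)+n$ and $J(g^{-1})=J(h^{-1})$ are more than $1$ apart. Choose an integer point $j\in L$ strictly between them. The points $g^{-1}j$ and $gj$ project to opposite sides of $j$, so $j$ is interior to the segment joining them. Hence $g$ is hyperbolic on $T$ and $j$ lies on its axis. The set $p(\Min(g))$ is non-empty, connected and $g$-invariant, so it contains $j$. Finally, $p^{-1}(j)\subset\Min(v)$.
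\end{proof}

It is important in the next lemma that $n$ does not depend on $K$.

\begin{lemma}\label{step}
Let $b,c\notin C(v)$. There is an integer $n$ with $0<|n|\le11$ such that every connected set $K\subset X$ that meets both $bK$ and $v^ncv^{-n}K$ also meets $\Min(v)$.
\end{lemma}

\begin{proof}
For $g\notin C(v)$, let $I(g)$ be the set of integers $j$ such that $(j,j+1)$ meets $J(g)\cup J(g^{-1})$. By Lemma~\ref{proj}(1), $I(g)$ is contained in two runs of three consecutive integers. The difference set $I(b)-I(c)$ therefore has at most $4\cdot5=20$ elements. Choose $n$ outside this set with $0<|n|\le 11$.

Suppose that $K$ is as in the statement but misses $\Min(v)$. Then $t(K)\subset(j,j+1)$ for some integer $j$. Since $K$ contains a pair of points $x,bx$, Lemma~\ref{proj}(2) gives $j\in I(b)$. In the same way, $j\in I(v^ncv^{-n})=I(c)+n$. This contradicts the choice of $n$.
\end{proof}

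\begin{proposition}\label{key}
Let $\G$ have $k$ vertices. Given a separated action of $\AG$ on $X$, put $M=\max\{l(w):|w|\le 22k\}$. Then some point of $X$ is moved at most $3M$ by every generator. Hence $l(g)\le 3M\|g\|$ for all $g\in\AG$.
\end{proposition}

\begin{proof}
Put $\mu=\max_{v\in V}l(v)$. Considering the words $v^{22k}$ shows that $22k\mu\le M$. Let $U$ be the vertex set of a component of the complement graph of $\G$. We first show that the set
\[
X_U=\{x\in X: d(x,vx)\le 3M\text{ for all }v\in U\}
\]
is non-empty. If $U=\{v\}$, it contains $\Min(v)$. Otherwise, walking around a spanning tree of the component gives a sequence $v_0,v_1,\dots,v_r=v_0$ that visits all of $U$, in which consecutive vertices do not commute and $2\le r\le 2k-2$.

We choose non-zero exponents $n_{r-1},\dots,n_1,n_0$, in that order. For $0\le i\le r-1$ write
\[
q_i=v_{i+1}^{n_{i+1}}\cdots v_{r-1}^{n_{r-1}},\qquad c_i=q_iv_rq_i^{-1},
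\]
where $q_{r-1}=1$. The word for $c_i$ is reduced and involves $v_{i+1}$, so $c_i\notin C(v_i)$. For $i\ge1$, let $n_i$ be given by Lemma~\ref{step} with $v=v_i$, $b=v_{i-1}$ and $c=c_i$. Since $c_{i-1}=v_i^{n_i}c_iv_i^{-n_i}$, this means that
\begin{equation}\label{meets}
\text{a connected set $K$ that meets $v_{i-1}K$ and $c_{i-1}K$ meets $\Min(v_i)$.}
\end{equation}
Likewise $q_0\notin C(v_0)$. So Lemma~\ref{start} gives $n_0=\pm3$ and a point
\[
x_0\in\Min(v_0)\cap\Min(w),\qquad\text{where } w=v_0^{n_0}q_0 .
\]
We have $|w|\le11r\le22k$, and so $l(w)\le M$.

Put $z_i=q_ix_0\in\Min(c_i)$. Then $z_{r-1}=x_0$ and $z_{i-1}=v_i^{n_i}z_i$. Also
\[
d(x_0,z_0)=d(v_0^{n_0}x_0,wx_0)\le M+3\mu.
\]
We now find points $x_i\in\Min(v_i)$ for $i=1,\dots,r-1$. Given $x_{i-1}$, apply \eqref{meets} to
\[
K=[v_{i-1}x_{i-1},x_{i-1}]\cup[x_{i-1},z_{i-1}]\cup[z_{i-1},c_{i-1}z_{i-1}],
\]
and choose $x_i\in K\cap\Min(v_i)$. The first and last of these segments have length at most $\mu$, so
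\[
d(x_{i-1},x_i)+d(x_i,z_{i-1})\le d(x_{i-1},z_{i-1})+2\mu.
\]
Moreover $d(x_i,z_i)=d(v_i^{n_i}x_i,z_{i-1})\le d(x_i,z_{i-1})+11\mu$. Therefore
\[
d(x_{i-1},x_i)+d(x_i,z_i)\le d(x_{i-1},z_{i-1})+13\mu.
\]
Sum over $i$ and use $z_{r-1}=x_0$. We find that the closed polygon $x_0,x_1,\dots,x_{r-1},x_0$ has length at most $M+3\mu+13(r-1)\mu$. Each $x_i$ is within half this distance of $x_0$. Hence
\[
d(x_0,v_ix_0)\le 2d(x_0,x_i)+\mu\le M+26k\mu\le3M,
\]
and $x_0\in X_U$.

Now let $U_1,\dots,U_m$ be all the components. Each $X_{U_i}$ is closed and convex. It is invariant under $U_j$ for $j\neq i$, because $U_i$ and $U_j$ commute. Suppose that $X_{U_1}\cap\dots\cap X_{U_{j-1}}$ is non-empty. Projection to this set is 1-Lipschitz and commutes with $U_j$, so it maps $X_{U_j}$ into $X_{U_1}\cap\dots\cap X_{U_j}$. By induction, the sets $X_{U_j}$ have a common point. The last assertion follows from the triangle inequality, since $l$ is constant on conjugacy classes.
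\end{proof}

We turn to $\G$-complexes. The following lemma lets us treat all markings at once. The invariance of the subgroup $A_U$ in its proof is well known; see for example \cite{DW}.

\begin{lemma}\label{aut}
Let $\phi$ be an automorphism of $\AG$ and let $v\in V$. There is a vertex $a$ such that $\phi(v)$ has non-zero exponent sum in $a$, and some conjugate of $\phi(v)$ centralizes $A_{\lk(a)}$.
\end{lemma}

\begin{proof}
Graph automorphisms normalize the set of the remaining generators of the automorphism group. After changing $v$, we may therefore assume that $\phi$ lies in the group generated by inversions, transvections and partial conjugations. Put
\[
U=\{w:v\le w\},\qquad U'=\{w\in U:w\not\le v\}.
\]
Inversions, transvections, and partial conjugations by vertices of $U$ preserve $A_U$. Consider a partial conjugation by $x\notin U$, and choose $u\in\lk(v)\setminus\st(x)$. Every vertex of $U$ is equal or adjacent to $u$, so $U\setminus\st(x)$ lies in one component of $\G\setminus\st(x)$. On $A_U$, the partial conjugation is then either the identity or conjugation by $x$. It follows that $\phi(v)$ is conjugate to some $s\in A_U$.

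In the abelianization, each of these automorphisms maps the span of $U'$ onto itself. Since $v\notin U'$, the image of $s$ is not in this span. So $s$ has non-zero exponent sum in some $a\in U\setminus U'$. For every $w\in U$ we have $a\le v\le w$, so $w$ centralizes $A_{\lk(a)}$. Hence so does $s$.
\end{proof}

\begin{proposition}\label{separated}
The action given by any marked metric $\G$-complex is separated.
\end{proposition}

\begin{proof}
Let $X$ be the universal cover of the $\G$-complex $Z$, and identify $\pi_1(Z)$ with $\AG$ by the collapse in (G1). The marking becomes an automorphism $\phi$, and we must find a barrier for each $\phi(v)$. Having a barrier is invariant under conjugation. By Lemma~\ref{aut}, it is enough to treat an element $s$ that has non-zero exponent sum in a vertex $a$ and centralizes $P=A_{\lk(a)}$.

Let $H_a$ be the hyperplane of $Z$ labeled $a$, and let $p:X\to T$ be the map to the tree dual to its lifts. By (G1), $T$ is also the tree dual to the hyperplanes labeled $a$ in $\tilde S_\G$. Its vertex stabilizers are the conjugates of $A_{V\setminus\{a\}}$, its edge stabilizers are the conjugates of $P$, and no edge is inverted. Thus $s$ is hyperbolic on $T$. The fixed subtree of $P$ is non-empty and $s$-invariant, so it contains the axis of $s$. Let $o$ be the midpoint of an edge of this axis. By (R2), its stabilizer is exactly $P$. This gives conditions (1) and (3) of Definition~\ref{def}.

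The set $H=p^{-1}(o)$ is a hyperplane of $X$, and $H/P=H_a$. It remains to show that $H\subset\Min(s)$, where the minset is taken in the given metric.

Define $t:X\to\R$ as before, using the axis of $s$. This function is $P$-invariant, and $t(sx)=t(x)+1$. The nearest-point projection $f:H\to\Min(s)$ is $P$-equivariant. Since $H_a$ is compact, $t\circ f$ is bounded. So for large $N$, the sets $s^{-N}f(H)$ and $s^Nf(H)$ lie on opposite sides of the carrier $H\times[0,1]$ of $H$. Joining $s^{-N}f(x)$ to $s^Nf(x)$ by a geodesic defines a continuous $P$-equivariant map
\[
F:H\times[0,1]\to\Min(s).
\]
Let $R:X\to H\times[0,1]$ be the nearest-point projection to the carrier for the \emph{standard cubical} metric. It sends the two sides of the carrier to its two boundary components. In particular, a point of $H\times(0,1)$ has no preimage under $R$ except itself.

With a suitable orientation of $[0,1]$, the map $RF$ sends each end of $H\times[0,1]$ into itself. The straight-line homotopy from $RF$ to the identity, in the cubical metric, is $P$-equivariant and preserves the ends. So $RF$ descends to a self-map of the pair $(H_a\times[0,1],H_a\times\{0,1\})$ that induces the identity on homology.

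Let $Q$ be a maximal cube of $H_a$, and let $z$ be an interior point of $Q\times[0,1]$. By Lemma~\ref{cycles}, $Q$ occurs in a mod 2 cycle of $H_a$. The product of this cycle with $[0,1]$ is a relative cycle with non-zero image in the local homology at $z$. Our self-map fixes the class of this cycle, so it cannot miss $z$. By the property of $R$ noted above, a lift of $z$ lies in the image of $F$, and hence in $\Min(s)$. Such points $z$ are dense, and $\Min(s)$ is closed and $P$-invariant. Therefore $\Min(s)$ contains the whole carrier of $H$.
\end{proof}

The main theorem now follows by the normalization used in \cite{CM} and \cite{V}.

\begin{theorem}\label{main}
Let $\G$ be any finite simplicial graph. The projectivized length functions of the separated actions of $\AG$ on complete CAT(0) spaces lie in a compact subspace of $\bbP^\infty$. These include the length functions of all locally CAT(0) metrics on $\G$-complexes, with all markings. In particular, the image of $\OG$ has compact closure.
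\end{theorem}

\begin{proof}
A generator with a barrier fixes no point of $X$, so by semisimplicity it has positive length. Thus $M>0$. By Proposition~\ref{key}, $l/M$ belongs to the set
\[
\Big\{f\in\prod_{[g]}\big[0,3\|g\|\big]\ :\ \max_{|w|\le22k}f(w)=1\Big\}.
\]
This set is compact, does not contain $0$, and does not depend on the action. Its image in $\bbP^\infty$ is the required compact subspace. The other statements follow from Proposition~\ref{separated}.
\end{proof}

The rest of this section concerns the limits of these results. We begin with the length of the words in Proposition~\ref{key}.

\begin{proposition}\label{linear}
For every $q\ge3$ there is a graph $\G$ with $2q$ vertices such that no inequality $l(g)\le C\|g\|\max_{|w|<q}l(w)$, with $C$ a constant, holds for all marked locally CAT(0) metrics on $S_\G$.
\end{proposition}

\begin{proof}
Take vertices $x_i,a_i$ for $i\in\Z/q$. Let the $x_i$ form a clique, and join $a_i$ to $x_j$ when $j\ne i-1,i$. Let $P_i$, $i\in\Z/q$, be the vertices of a simplex in $\R^{q-1}$. For small $\delta>0$, let $x_j$ translate $E=\R^{q-1}\times\R$ by the vector $\delta\cdot(P_{j+1}-P_j,\delta)$. These vectors are independent, so the quotient is a flat torus. For each $i$, take the product of the subtorus of $\lk(a_i)$ with a circle of length $\delta$, and attach it along that subtorus. This gives a locally CAT(0) metric on $S_\G$, whose universal cover contains the flat $E$.

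Choose a lattice element $\lambda_i$ within $O(\delta)$ of $(P_{i+1},0)$. Change the marking by the automorphism that sends each $a_i$ to $\lambda_ia_i\lambda_i^{-1}$ and fixes the $x_j$. Now $a_i$ translates a flat $W_i\times\R$ by $\delta$, where $W_i\subset E$ is the affine subspace through $\lambda_i$ spanned by the vectors of $\lk(a_i)$. This subspace passes within $O(\delta)$ of $(P_j,0)$ for each $j\ne i$. A word of length less than $q$ omits some $a_j$, so it moves $(P_j,0)$ by $O(\delta)$.

On the other hand, suppose that a point $x$ is moved at most $D$ by every $a_i$. The segment $[x,a_ix]$ meets $W_i\times\R$, since this flat contains the hyperplanes along the axis of $a_i$ in the dual tree. Every path from $W_i\times\R$ to $E$ meets $W_i$, so this flat projects into $W_i$. Thus the projection of $x$ to $E$ is within $D$ of every $W_i$. Its first coordinate is then within $D+O(\delta)$ of the affine hull of every facet of the simplex. So for small $\delta$, $D$ is bounded below by a positive constant. By Proposition~\ref{key}, the same is true of $M$. Letting $\delta\to0$ proves the claim.
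\end{proof}

The next lemma is the source of our non-compact families. The idea of folding cells together over their common boundary paths comes from Gromov's CAT(0) metrics on small cancellation complexes; see Brown \cite{Br}.

\begin{lemma}\label{shorten}
Let $Z$ be a finite, locally CAT(0), piecewise Euclidean complex of dimension at most two. Let $\gamma_1,\dots,\gamma_r$ be closed geodesics, each with a sharp turn. Suppose that none is a proper power, and that no two agree up to orientation and starting point. Let $0<\lambda_i\le\frac12\operatorname{length}(\gamma_i)$.

Then $Z$ is a subcomplex and a deformation retract of a finite, locally CAT(0), piecewise Euclidean 2-complex $Z'$ in which each $\gamma_i$ is homotopic to a closed geodesic of length $\lambda_i$.
\end{lemma}

\begin{proof}
Triangulate $Z$ so that each $\gamma_i$ is an edge path with a sharp turn at a vertex. From now on we consider only turns at vertices. Call the lifts of the $\gamma_i$ to $\tilde Z$ \emph{lines}. By periodicity, there is a number $B$ such that distinct lines share fewer than $B$ edges. Let $\delta\in(0,1]$ be a lower bound for the angles of the triangles of $Z$. Choose $0<\alpha<\delta/8$ so small that an isosceles triangle with base angles $\alpha$, over any path of at most $B+1$ edges, has height less than $1$. Finally, let $\epsilon\in(0,\alpha)$ be sufficiently small.

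\emph{Construction.} Cut each line $\ell$ at its sharp turns. On each piece erect an isosceles trapezoid of height $1$ with base angles $\pi/2-\epsilon$. Glue consecutive trapezoids along their legs, to obtain a locally flat strip $R_\ell$ with base $\ell$.

From each vertex of $\ell$ draw two straight rays into $R_\ell$, at angle $\alpha$ to the two adjacent edges. For a subpath $\sigma\subset\ell$ with between $1$ and $B+1$ edges, let $\Delta_\ell(\sigma)$ be the region enclosed by $\sigma$ and the rays that lean over it from its ends. When $\epsilon=0$, the rays form two parallel families and cut $\Delta_\ell(\sigma)$ into cells $Q(\tau)$, one for each non-trivial subpath $\tau\subset\sigma$. The top vertex of $Q(\tau)$ is the apex of $\Delta_\ell(\tau)$. The cell $Q(\tau)$ is a triangle if $\tau$ is an edge, and a quadrilateral otherwise. There are finitely many orbits of paths $\sigma$, so this pattern persists for small $\epsilon$. The shape of $\Delta_\ell(\sigma)$ depends only on $\sigma$, not on $\ell$.

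Attach all the strips to $\tilde Z$. Whenever two distinct lines meet in a non-trivial path $\sigma$, identify the two copies of $\Delta(\sigma)$. Thus the copies of $Q(\tau)$ in all strips whose bases contain $\tau$ become one cell. The construction is equivariant under $\pi_1(Z)$, and we let $Z_1$ be the finite quotient complex.

The part of each strip lying above the regions $\Delta(\sigma)$ retracts onto them. The cells $Q(\sigma)$ can then be collapsed from their upper sides, in order of decreasing number of edges of $\sigma$. So $Z_1$ deformation retracts to $Z$.

\emph{Links.} At an interior point of an edge, the complex is a union of half-discs along a common diameter. Only the vertices of $Z$ and the apexes need to be checked.

At a vertex of $Z$, the old link gains a pendant edge of length $\alpha$ at each direction $e$ used by a line. For each turn $\{e,f\}$ used by a line, it also gains one arc joining the tips of the two pendant edges. This arc has length $\pi-2\alpha-2\epsilon$ if the turn is sharp, and $\pi-2\alpha$ otherwise. Consider an embedded cycle.
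\begin{itemize}
\item If it uses no arc, it lies in the old link.
\item If it uses one arc, its length is at least $\pi+d(e,f)$, less $2\epsilon$ if the turn is sharp. This is at least $2\pi$ for small $\epsilon$.
\item If it uses two arcs, they belong to different turns, so it also uses an edge of the old link. Its length is at least $2(\pi-4\alpha)+\delta>2\pi$.
\item If it uses more arcs, its length is at least $3(\pi-4\alpha)>2\pi$.
\end{itemize}

Now consider the apex of a region $\Delta(\sigma)$ shared by several strips. Write its angle as $\pi-\theta$. Then $\theta$ is close to $2\alpha$, so $0<\theta<\pi/3$. The link has the following edges, where $e$ and $f$ denote edges that extend $\sigma$ within a line on the left and on the right.
\begin{itemize}
\item The cell $Q(\sigma)$ gives an edge $uw$ of length $\pi-\theta$.
\item The cells $Q(e\sigma)$ and $Q(\sigma f)$ give edges $uu_e$ and $ww_f$ of length $\theta$.
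\item Each cell $Q(e\sigma f)$ gives one edge $u_ew_f$ of length $\pi-\theta$.
\end{itemize}
This graph is simple and bipartite. Its short edges form two disjoint stars, and each long edge joins one star to the other. So an embedded cycle has at least four edges, of which at least two are long. Its length is at least $2(\pi-\theta)+2\theta=2\pi$. Hence $Z_1$ is locally CAT(0).

\emph{Shortening.} The tops of the strips give disjoint embedded circles $\gamma_i'$ in $Z_1$, homotopic to the $\gamma_i$. For small $\epsilon$, the circle $\gamma_i'$ is longer than $\lambda_i$. The link at each of its points is an arc of length $\pi$ or $\pi+2\epsilon$. Since $\gamma_i$ has a sharp turn, the second case occurs at some point $y_i$.

Take an isosceles trapezoid with base angles $\pi/2-\epsilon$, with base as long as $\gamma_i'$, and with top of length $\lambda_i$. Attach its base along $\gamma_i'$, starting at $y_i$, and identify its two legs. The links along $\gamma_i'$ become circles of length at least $2\pi$, and the top becomes a closed geodesic of length $\lambda_i$. Doing this for every $i$ gives $Z'$.
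\end{proof}

The inclusion $Z\to Z'$ is 1-Lipschitz, so passing to $Z'$ increases no translation length.

\begin{theorem}\label{negative}
The projectivized length functions of the geometric actions of $\AG$ on CAT(0) spaces have compact closure if and only if $\G$ is complete. If $\G$ is not complete and its largest clique has $n$ vertices, then compactness already fails for spaces of dimension at most $n+2$. It fails for 2-dimensional piecewise Euclidean complexes if $\AG$ is a non-abelian free group, or if $\G$ is the path with five vertices.
\end{theorem}

\begin{proof}
If $\G$ is complete, every component of its complement is a single vertex. The proof of Proposition~\ref{key} then uses no barriers and applies to every geometric action. Compactness follows as in Theorem~\ref{main}.

The open sets $\{[f]:f(g)\ne0\}$ cover $\bbP^\infty$, so finitely many of them cover any compact subset. For each of the remaining families it is therefore enough to prove the following.
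\begin{itemize}
\item[$(*)$] For every finite set $E\subset\AG$, some non-zero pointwise limit of length functions in the family vanishes on $E$.
\end{itemize}
Every non-trivial element is a power of an element that is not a proper power. So we may assume that the elements of $E$ are non-trivial, are not proper powers, and are distinct up to conjugacy and inversion.

\emph{Free groups.} Let $Z$ be the rose with edges of length $1$. All turns of geodesics in $Z$ are sharp. Choose $h\notin E$ so that $E\cup\{h\}$ still satisfies the assumptions just made. For $j\ge2$, Lemma~\ref{shorten} gives a geometric action on a 2-complex whose length function $l_j$ equals $1/j$ on $E$ and $1/2$ at $h$. Since $l_j(g)\le\|g\|$ for all $g$, a subsequence converges pointwise. This proves $(*)$.

\emph{Graphs that are not complete.} Choose non-adjacent vertices $a,b$, and let $\rho:\AG\to F=\langle a,b\rangle$ be the retraction. Let $F$ act geometrically on a CAT(0) 2-complex $Y$, with length function $l_Y$. By the previous case, it suffices to show that $l_Y\circ\rho$ is a pointwise limit of length functions of geometric actions of dimension at most $n+2$. The construction resembles the approximation of actions on $\R$-trees by geometric ones \cite{LP}.

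Give the edges of $\tilde S_\G$ length $\eta$, and identify its vertices with $\AG$. Let $K\subset Y$ be a closed ball large enough to meet $aK$ and $bK$. Consider
\[
X=\bigcup_{Q}\Big(Q\times\bigcap_{g\in Q^{(0)}}\rho(g)K\Big)\subset\tilde S_\G\times Y,
\]
where $Q$ runs over the cubes of $\tilde S_\G$, and give $X$ its length metric. No cube involves both $a$ and $b$. So $X$ is a tree of copies of $\tilde S_{V\setminus\{a,b\}}\times K$, joined along closed convex subsets by the tubes $\tilde S_{\lk(c)}\times(K\cap cK)\times[0,\eta]$, for $c\in\{a,b\}$. It is thus a CAT(0) space of dimension at most $n+2$. The diagonal action on it is geometric, because $K$ is compact.

The projection $X\to Y$ is 1-Lipschitz, so $l_X(g)\ge l_Y(\rho(g))$. Conversely, fix a shortest word for $g$ and a point $y$ in the minset of $\rho(g)$. Once $K$ is large enough, the segment $[y,\rho(g)y]$ lies in $\rho(u)K$ for every prefix $u$ of this word. We can then travel in $X$ from $(1,y)$ to $(g,y)$, and on to $(g,\rho(g)y)$. Hence $l_X(g)\le\eta|g|+l_Y(\rho(g))$. So $l_X\to l_Y\circ\rho$ as $\eta\to0$ and $K$ exhausts $Y$.

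\emph{The path $a-b-c-d-e$.} Take the Salvetti complexes of $a-b-c$ and $c-d-e$, and join their $c$-loops by a cylinder. Call the new edge along the cylinder $s$. Give $b$ length $\epsilon\le1$ and all other edges length $1$, and make all 2-cells rectangles. The result is a locally CAT(0) complex $Z$ with fundamental group $\AG$. Let $\phi$ be the partial conjugation $a\mapsto cac^{-1}$. Then for $j\ge1$,
\[
l_Z(g)\le3\|g\|\qquad\text{and}\qquad l_Z(\phi^j(g))\le(2j+3)\|g\|.
\]
Choose $q\geq1$ so that $h=ae^q$ is not conjugate to an element of $E^{\pm1}$. It is not a proper power. Let $m$ bound the word lengths in $E\cup\{h\}$. Fix $j>3m/2$, and choose $\epsilon<1/((2j+3)m^2)$.

Let $|w|\le m$, and let $\gamma$ be a closed geodesic representing $\phi^j(w)$. We claim that if $\gamma$ is longer than $3m$, then it has a sharp turn.

For an edge label $x$, let $|\gamma|_x$ be the total distance that $\gamma$ travels in the $x$ direction. Geodesics in $\tilde Z$ project monotonically to the tree dual to the hyperplanes labeled $x$. So $|\gamma|_x$ is the translation length of $\phi^j(w)$ on this tree, with edges as long as $x$. In particular $|\gamma|_b\le m\epsilon$. If $|\gamma|_a=0$ or $|\gamma|_s=0$, then $\phi^j(w)$ is conjugate into $\langle b,c,d,e\rangle$ or $\langle a,b,c\rangle$. On these subgroups $\phi$ is the identity and conjugation by $c$, respectively. In that case $\phi^j(w)$ is conjugate to $w$, and $\gamma$ has length at most $3m$. So we may assume that $|\gamma|_a\ge1$ and $|\gamma|_s\ge1$.

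Call $a,c,e$ horizontal and $b,s,d$ vertical. Every link in $Z$ is made of arcs of length $\pi/2$, each joining a horizontal direction to a vertical one. Two directions at distance exactly $\pi$ therefore make the same angle with the horizontal. If $\gamma$ has no sharp turn, this angle is a constant $\beta\in[0,\pi/2]$ along $\gamma$. From $|\gamma|_s\ge1$ we get $\sin\beta\ge1/((2j+3)m)$, and from $|\gamma|_a\geq 1$ we get $\beta<\pi/2$. All motion in the $a$ direction takes place in the rectangle with sides $a$ and $b$. Hence
\[
m\epsilon\ \ge\ |\gamma|_b\ \ge\ |\gamma|_a\tan\beta\ \ge\ \frac1{(2j+3)m}.
\]
This contradicts the choice of $\epsilon$ and proves the claim.

A closed geodesic $\gamma$ for $\phi^j(h)=c^jac^{-j}e^q$ has $|\gamma|_c=2j>3m$. Apply Lemma~\ref{shorten} to this geodesic, with $\lambda=j$, together with a geodesic for each element of $\phi^j(E)$ of length greater than $3m$, with $\lambda=1$. Mark the resulting complex by $\phi^j$ and scale it by $1/j$. Its length function $l_j$ satisfies
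\[
l_j(h)=1,\qquad l_j(w)\le3m/j\ \ (w\in E),\qquad l_j(g)\le5\|g\|\ \ (g\in\AG).
\]
A subsequential limit as $j\to\infty$ proves $(*)$.
\end{proof}

\section{Future Directions}

The 2-complexes in Theorem~\ref{negative} have free faces, so they are not covered by flats and the actions are not minimal in the sense of \cite{ChM,V}. We have not decided whether Vijayan's theorem remains true if minimality is kept and the rectangles are replaced by arbitrary polygons. It would also be interesting to find, for each $\G$, the least dimension in which compactness fails for geometric actions.

We have dealt only with compactness, and not with whether the map $\OG\to\bbP^\infty$ is an embedding. The closure of its image is a compact space on which all of $\Out(\AG)$ acts. For free groups the boundary points are the very small actions on $\R$-trees, and one would like a similar description in general. Proposition~\ref{key} supplies base points at which limits of rescaled actions can be taken, which is a first step towards such a description.

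\begin{thebibliography}{CSV}

\bibitem[A]{A} A. Abgrall, \emph{Spatial cube complexes}, arXiv:2411.06242.

\bibitem[Beh]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BeF]{BeF} J. Beyrer and E. Fioravanti, \emph{Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity}, J. London Math. Soc. 104 (2021); arXiv:1903.02447.

\bibitem[BCV]{BCV} C. Bregman, R. Charney and K. Vogtmann, \emph{Outer space for RAAGs}, Duke Math. J. 172 (2023), 1033--1108.

\bibitem[BrF]{BrF} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021); arXiv:1804.00748.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Br]{Br} S. Brown, \emph{CAT($-1$) metrics on small cancellation groups}, arXiv:1607.02580.

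\bibitem[ChM]{ChM} R. Charney and M. Margolis, \emph{Length functions of 2-dimensional right-angled Artin groups}, Geom. Dedicata 166 (2013); arXiv:1103.5328.

\bibitem[CSV]{CSV} R. Charney, N. Stambaugh and K. Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017); arXiv:1212.4791.

\bibitem[CK]{CK} C. Croke and B. Kleiner, \emph{Spaces with nonpositive curvature and their ideal boundaries}, Topology 39 (2000).

\bibitem[CM]{CM} M. Culler and J. Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem[CV]{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem[DW]{DW} M. Day and R. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).

\bibitem[L]{L} M. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

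\bibitem[LP]{LP} G. Levitt and F. Paulin, \emph{Geometric group actions on trees}, Amer. J. Math. 119 (1997).

\bibitem[S]{S} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem[V]{V} A. Vijayan, \emph{Compactifying the space of length functions of a right-angled Artin group}, arXiv:1510.05729.

\end{thebibliography}

\end{document}
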